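\documentclass[10pt]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\eorb}{e_{\rm orb}}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{A short proof that Miyaoka--Kobayashi octics do not exist}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dimca and Pokora recently proved that no plane octic is a Miyaoka--Kobayashi curve, by listing $18$ possible configurations of singularities with a computer and then excluding each of them. We give a short proof which needs neither a computer nor a list of configurations. The idea is to apply the Hirzebruch--H\"ofer proportionality inequality to the tangent lines of the curve. It allows one to read off the class of the octic from a single node or triple point.
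\end{abstract}

\maketitle

\section{Introduction}

Consider a reduced curve $C$ of degree $n$ in the complex projective plane, all of whose singularities are of type ADE. At a singular point $p$ with local equation $f=0$, write $\mu_p$ for the Milnor number and $G_p\subset SU(2)$ for the finite group such that the surface germ $z^2=f(x,y)$ is $\CC^2/G_p$. For even $n\geq6$, results of Hirzebruch \cite{Hi} and Ivinskis \cite{Iv}, extended to odd degrees by Kobayashi \cite{Ko}, give
\begin{equation}\label{eq:Ko}
\sum_{p\in\Sing(C)}\Bigl(\mu_p+1-\frac1{|G_p|}\Bigr)\leq\frac56n^2-n.
\end{equation}
A curve of even degree $n\geq6$ attaining this bound is a \emph{Miyaoka--Kobayashi curve}, or \emph{MK-curve}. Such curves exist in degree $6$. The question of their existence in degree $8$ goes back to \cite{Iv}. After partial results in \cite{DP1}, Dimca and Pokora settled it by proving the following two theorems \cite[Theorems 1.1 and 1.3]{DP2}.

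\begin{theorem}\label{thm:linear}
Every MK-curve $C$ of degree $n\geq8$ satisfies
$$\sum_{p\in\Sing(C)}c_p=2n^2-3n,$$
where $c_p$ equals $3k$, $\frac{3(k-1)(2k-3)}{2(k-2)}$, $\frac{33}2$, $\frac{153}8$, $\frac{87}4$ for $p$ of type $A_k$, $D_k$, $E_6$, $E_7$, $E_8$ respectively.
\end{theorem}

\begin{theorem}\label{thm:octics}
No plane curve of degree $8$ is an MK-curve.
\end{theorem}

In \cite{DP2}, Theorem \ref{thm:linear} comes from differentiating Langer's orbifold inequality. A computer search, which also uses a bound on the total Tjurina number, then leaves $18$ configurations of singularities in degree $8$. Fourteen are excluded by going through the possible degrees of the components, and four need individual arguments.

The purpose of this note is to give a direct proof of both theorems. We start from the fact which motivated the definition of MK-curves: for $n\geq8$, equality in \eqref{eq:Ko} makes $(\PP^2,\frac12C)$ a quotient of the ball. The negative curvature of the ball then imposes an inequality on \emph{every} irreducible plane curve (Proposition \ref{prop:prop}). For the components of $C$ it is an equality, and this gives Theorem \ref{thm:linear}. The new step is to apply it to lines which are not components of $C$. For $n=8$ it shows that such a line cannot pass through a node or a triple point of $C$ and be tangent to $C$ somewhere else. Counting tangents through these points, we find that $C$ contains no line, has no node and has class $5$. One subtraction then ends the proof.

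The inequality itself is not new. It is an orbifold form of the relative proportionality of Hirzebruch and H\"ofer \cite{BHH}, see also \cite[Theorem 0.1]{MVZ}, and we prove it by the standard curvature argument, compare \cite{ACG}. The equality for totally geodesic curves is attributed to Enoki. Tan \cite{Ta} used it to classify the ball quotient structures on $\PP^2$ whose branch curves are smooth and pairwise transversal. The use of the dual curve and of divisibility by $3$ is taken from \cite{DP2}, where the presence of a $D_5$ or $D_8$ point is observed as a consequence of the computer search.

Section \ref{sec:prop} establishes the inequality and Theorem \ref{thm:linear}. Section \ref{sec:facts} recalls two formulas for the class of a curve, and Theorem \ref{thm:octics} is proved in Section \ref{sec:octics}.

\section{Kobayashi's inequality and relative proportionality}\label{sec:prop}

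In this section $C$ is an MK-curve of degree $n\geq8$. Around each point $p\in\PP^2$ we fix analytic coordinates $(x,y)$ in which $C$ has the equation $f=0$ shown in Table \ref{tab:local}.

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{@{}llll@{}}
\toprule
point $p$ & $f$ & $(a,b)$ & $\theta$ on the branches of $C$ at $p$\\
\midrule
not on $C$ & $1$ & $(1,1)$ & \\
smooth on $C$ & $x$ & $(2,1)$ & $1$\\
$A_k$, $k$ even & $x^2+y^{k+1}$ & $(k+1,2)$ & $1$\\
$A_k$, $k$ odd & $x^2+y^{k+1}$ & $(k+1,2)$ & $\frac12,\ \frac12$\\
$D_k$, $k$ even & $x^2y+y^{k-1}$ & $(2k-4,4)$ & $\frac1{2k-4},\ \frac14,\ \frac14$\\
$D_k$, $k$ odd & $x^2y+y^{k-1}$ & $(2k-4,4)$ & $\frac1{2k-4}$ (smooth), $\frac12$ (singular)\\
$E_6$ & $x^3+y^4$ & $(8,6)$ & $\frac12$\\
$E_7$ & $x^3+xy^3$ & $(12,8)$ & $\frac18$ (smooth), $\frac14$ (singular)\\
$E_8$ & $x^3+y^5$ & $(20,12)$ & $\frac14$\\
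\bottomrule
\end{tabular}
\medskip
\caption{Local charts of the orbifold $(\PP^2,\frac12C)$.}
\label{tab:local}
\end{table}

For $p\in\Sing(C)$, Klein's classical computation \cite[Chapter II]{Lam} shows that $\CC[u,v]^{G_p}$ is generated by three homogeneous polynomials $x,y,z$ subject to $z^2=f(x,y)$, where $x$ and $y$ have the degrees $a$ and $b$ given in the table. Thus
$$\phi_p:\CC^2\to\CC^2,\qquad (u,v)\mapsto\bigl(x(u,v),y(u,v)\bigr),$$
is a finite map of degree $2|G_p|$, branched exactly along $f=0$, with index $2$. We put $\phi_p=(u^2,v)$ at smooth points of $C$ and $\phi_p=(u,v)$ outside $C$. These maps are orbifold charts for $(\PP^2,\frac12C)$, and in particular this pair is klt.

The only deep result we use is the equality case of the orbifold Miyaoka--Yau inequality. It is due to Kobayashi, Nakamura and Sakai \cite{KNS}; for the form below see \cite[Theorem A and the corollary following it]{CGG}.

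\begin{theorem}\label{thm:KNS}
Let $X$ be a projective surface and $\Delta=\sum(1-\frac1{m_i})\Delta_i$, with integers $m_i\geq2$. Assume that $(X,\Delta)$ is klt, that $K_X+\Delta$ is ample, and that $(K_X+\Delta)^2=3\eorb(X,\Delta)$, where $\eorb$ is the orbifold Euler number. Then there is a finite Galois cover $\rho:Y\to X$, whose branch curves are the $\Delta_i$ with indices $m_i$, such that $Y$ is a smooth projective surface with the unit ball as universal cover.
\end{theorem}

In our situation $K_{\PP^2}+\frac12C$ has degree $\frac n2-3>0$. Since $e(C)=3n-n^2+\sum_p\mu_p$, we have
\begin{align*}
\eorb\bigl(\PP^2,\tfrac12C\bigr)&=e(\PP^2\setminus C)+\frac12e\bigl(C\setminus\Sing(C)\bigr)+\sum_p\frac1{2|G_p|}\\
&=3+\frac{n^2-3n}2-\frac12\sum_p\Bigl(\mu_p+1-\frac1{|G_p|}\Bigr),
\end{align*}
and equality in \eqref{eq:Ko} says precisely that this number is $\frac13(\frac n2-3)^2$. So Theorem \ref{thm:KNS} provides a cover $\rho:Y\to\PP^2$, with $K_Y=\rho^*(K_{\PP^2}+\frac12C)$.

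At any point of $Y$ over $p$, the map $\rho$ is given by $\phi_p$ in suitable local coordinates $(u,v)$. Indeed, $f\circ\rho$ is locally a square, so $\rho$ factors locally through the surface $z^2=f$. The resulting map is unramified on a punctured neighbourhood, which is simply connected, so it is the local universal covering.

Let $\beta$ be any irreducible curve germ at $p$, with primitive parametrization $t\mapsto(x(t),y(t))$. We define
\begin{equation}\label{eq:theta}
\theta(\beta)=\min\Bigl(\frac{\ord_tx}a,\frac{\ord_ty}b\Bigr)>0.
\end{equation}
By homogeneity, $\max(|x|^{1/a},|y|^{1/b})$ lies between two positive multiples of $\|(u,v)\|$. Hence $\theta(\beta)$ is the order in $t$ of a lift of $\beta$ to $Y$.

The branches of $C$ are easily described. The axis $y=0$ has $\theta=\frac1a$, and the axis $x=0$ has $\theta=\frac1b$. Any other branch of $C$ has the form $(\lambda t^{a/\ell},t^{b/\ell})$ with $\ell=\gcd(a,b)$, and so has $\theta=\frac1\ell$. This gives the last column of Table \ref{tab:local}.

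\begin{proposition}\label{prop:prop}
Let $B\subset\PP^2$ be an irreducible curve of degree $d$ and geometric genus $g$. Then
$$2g-2+\sum_\beta\bigl(1-\theta(\beta)\bigr)\geq\frac{d(n-6)}3,$$
where $\beta$ runs over the branches of $B$ at all its points; only finitely many terms are nonzero. Equality holds if $B\subset C$.
\end{proposition}

\begin{proof}
Let $h:S\to Y$ be the normalization of an irreducible curve lying over $B$, and let $N$ be the degree of $S$ over the normalization of $B$. Give $Y$ the ball metric $\omega$, scaled so that ${\rm Ric}(\omega)=-\omega$. Its holomorphic sectional curvature is then $-\frac23$, and $S$ has area
$$\int_Sh^*\omega=2\pi\deg h^*K_Y=\pi Nd(n-6).$$
Outside the zeros of $dh$, the induced metric on $S$ has curvature at most $-\frac23$ by the Gauss equation. The Gauss--Bonnet formula therefore gives
\begin{equation}\label{eq:GB}
2g(S)-2-\sum_{w\in S}\ord_w(dh)\geq\frac{Nd(n-6)}3.
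\end{equation}
If $w\in S$ lies over the branch $\beta$ with ramification index $e_w$, then $\ord_w(dh)=e_w\theta(\beta)-1$. Moreover, $2g(S)-2=N(2g-2)+\sum_w(e_w-1)$, and the indices $e_w$ over a given $\beta$ add up to $N$. So the left-hand side of \eqref{eq:GB} is $N\bigl(2g-2+\sum_\beta(1-\theta(\beta))\bigr)$, which proves the inequality.

If $B\subset C$, then $h(S)$ is a component of the fixed locus of an involution in the Galois group of $\rho$. This involution is an isometry, so $h(S)$ is totally geodesic. Its curvature is then exactly $-\frac23$, and \eqref{eq:GB} is an equality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:linear}]
Let $r_p$ be the number of branches of $C$ at a singular point $p$, and $\Theta_p$ the sum of their values of $\theta$. By the genus formula and Milnor's formula, the geometric genera $g_i$ of the components of $C$ satisfy $\sum_i(2g_i-2)=n(n-3)-\sum_p(\mu_p+r_p-1)$. Adding the equalities of Proposition \ref{prop:prop} for all components, we obtain
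$$n(n-3)-\sum_p(\mu_p-1+\Theta_p)=\frac{n(n-6)}3.$$
This is the required identity, because $3(\mu_p-1+\Theta_p)=c_p$ by Table \ref{tab:local}.
\end{proof}

\section{Two classical formulas for the class}\label{sec:facts}

The \emph{class} $n^\vee$ of a reduced plane curve $C$ of degree $n$ is the degree of $C^\vee$, the union of the duals of those components which are not lines. Writing $m_p$ for the multiplicity of $C$ at $p$, we have Pl\"ucker's formula \cite[Chapter 7]{Wa}
\begin{equation}\label{eq:class}
n^\vee=n(n-1)-\sum_{p\in\Sing(C)}(\mu_p+m_p-1).
\end{equation}

Call a branch $\beta$ of $C$ \emph{curved} if it does not lie on a line. For such a branch, let $m(\beta)$ be its multiplicity, $T_\beta$ its tangent line, and $s(\beta)>m(\beta)$ its intersection multiplicity with $T_\beta$. The second formula counts the tangents through a given point.

\begin{lemma}\label{lem:pencil}
For every point $p\in\PP^2$ one has
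$$n^\vee=\sum_{\beta\text{ at }p}s(\beta)+\sum_{\substack{\beta\text{ not at }p\\ p\in T_\beta}}\bigl(s(\beta)-m(\beta)\bigr),$$
where both sums run over curved branches of $C$.
\end{lemma}

\begin{proof}
We intersect $C^\vee$ with the pencil of lines through $p$, which is a line in the dual plane. Suppose that $p\in T_\beta$, and choose affine coordinates in which $\beta$ is $(x,y)=(t^m,t^s+\cdots)$ and $p$ is either the origin or the point at infinity of the $x$-axis. The tangent line at the point with parameter $t$ is $Y=\xi X-\eta$, where $\xi=y'/x'$ has order $s-m$ and $\eta=x\xi-y$ has order $s$. The pencil has the equation $\eta=0$ in the first case and $\xi=0$ in the second.
\end{proof}

\section{Proof of Theorem \ref{thm:octics}}\label{sec:octics}

Suppose that $C$ is an MK-curve of degree $8$. Given a line $L$ and a point $q\in L$, let $\theta_q$ be the number \eqref{eq:theta} for the germ $(L,q)$. Let $i_q$ be the intersection multiplicity at $q$ of $L$ with the union of the components of $C$ other than $L$. Thus $\sum_qi_q$ is $7$ if $L\subset C$ and $8$ otherwise. Proposition \ref{prop:prop} reads
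\begin{equation}\label{eq:line}
\sum_{q\in L}(1-\theta_q)\geq\frac83,\qquad\text{with equality if }L\subset C.
\end{equation}
Put
$$\gamma_q=\frac{i_q}2-1+\theta_q.$$
Then $\gamma_q\geq0$. This is obvious if $i_q\geq2$. If $i_q=1$, then either $L$ crosses $C$ transversally at a smooth point, or $L\subset C$ and $q$ is a node, and in both cases $\theta_q=\frac12$. If $i_q=0$, then $\theta_q=1$. In terms of these nonnegative numbers, \eqref{eq:line} becomes
\begin{equation}\label{eq:gamma}
\sum_{q\in L}\gamma_q\leq\frac43\quad\text{if }L\not\subset C,\qquad\qquad\sum_{q\in L}\gamma_q=\frac56\quad\text{if }L\subset C.
\end{equation}
We shall also use that $\theta_q=\frac12$ for every line through a node $q$, since $a=b=2$ there.

\subsection{The singularities and the lines of $C$}

\begin{lemma}\label{lem:types}
The curve $C$ has no point of type $D_k$ with $k\geq7$. If $C$ contains no line, then it has no point of type $A_3$, $A_4$, $D_6$, $E_7$ or $E_8$ either.
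\end{lemma}

\begin{proof}
Let $q$ be a point of any of the types named, and let $L$ be the line through $q$ tangent to $x=0$. Along $L$ we have $\ord x\geq2$ and $\ord y=1$. Suppose that $L\not\subset C$. Table \ref{tab:local} gives $i_q\geq4$ and $\theta_q\geq\frac25$ for $A_3$ and $A_4$, and $i_q\geq5$ for the other types. Hence $\gamma_q\geq\frac75>\frac43$, against \eqref{eq:gamma}. So $L\subset C$, which proves the second assertion.

If $q$ has type $D_k$ with $k\geq7$, then $L$ is a smooth branch of $x^2+y^{k-2}=0$. So $k$ is even and $i_q=\frac k2\geq4$. This gives $\gamma_q>1$, again contradicting \eqref{eq:gamma}.
\end{proof}

\begin{lemma}\label{lem:three}
The curve $C$ has a point of type $D_5$. If $L\subset C$ is a line, then $L$ contains exactly four singular points of $C$, of types $D_5$, $D_5$, $A_1$ and $A_3$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:types} and Table \ref{tab:local}, every branch of $C$ has $\theta\in\frac18\ZZ$, except the smooth branch of a $D_5$ point, which has $\theta=\frac16$. Some component of $C$ has degree $d$ prime to $3$. Since $\frac{2d}3\notin\frac18\ZZ$, the equality in Proposition \ref{prop:prop} shows that this component passes through a $D_5$ point.

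Let $L\subset C$ be a line through exactly $j$ points of type $D_5$. Each of them has $i_q=2$, so $j\leq3$. By \eqref{eq:line} we have $\frac83-\frac56j\in\frac18\ZZ$, and hence $j=2$. The remaining singular points on $L$ thus satisfy
$$\sum(1-\theta_q)=1\qquad\text{and}\qquad\sum i_q=3.$$
A smooth branch of $C$ at a singular point has $0<\theta\leq\frac12$, with $\theta=\frac12$ only in type $A$. So there are exactly two remaining points, both of type $A$, with $i_q=1$ and $i_q=2$.
\end{proof}

\subsection{The class of $C$}

\begin{proposition}\label{prop:class}
Let $p$ be a point of $C$ of type $A_1$, $D_4$, $D_5$ or $E_6$, and let $r'_p$ be the number of curved branches at $p$. Then
$$n^\vee=m_p+r'_p.$$
\end{proposition}

\begin{proof}
We first show that a line $L\not\subset C$ through $p$ is not tangent to any branch of $C$ at a point $q\neq p$. Such a tangency would give $\gamma_q\geq1$. This is clear if $i_q\geq4$. Otherwise $m_q<i_q\leq3$, so either $q$ is smooth, with $i_q\geq2$ and $\theta_q=1$, or $q$ has type $A_1$ or $A_2$, with $i_q=3$ and $\theta_q=\frac12$. On the other hand $\gamma_p\geq\frac12$, since $p$ is a node or a triple point. Thus $\gamma_p+\gamma_q\geq\frac32$, which contradicts \eqref{eq:gamma}.

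Consequently, only the lines $L\subset C$ through $p$ contribute to the second sum in Lemma \ref{lem:pencil}. By Lemma \ref{lem:three}, each of them is tangent to exactly one curved branch, at its $A_3$ point, and so contributes $2-1=1$.

Now let $\beta$ be a curved branch at $p$. The branches at $p$ have distinct tangents, so the line $T_\beta$ is not contained in $C$ and has $i_p=m_p+s(\beta)-m(\beta)$. If $s(\beta)-m(\beta)\geq2$, then $i_p\geq4$ at a node and $i_p\geq5$ at a triple point. In both cases $\gamma_p\geq\frac32$, which \eqref{eq:gamma} forbids. Hence $\beta$ contributes $s(\beta)=m(\beta)+1$ to the first sum.

In total, every branch at $p$ contributes its multiplicity, and every curved one contributes $1$ more.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:octics}]
Suppose that $C$ contains a line. By Lemma \ref{lem:three} this line carries a $D_5$ point and a node. Proposition \ref{prop:class} gives $n^\vee=4$ at the former and $n^\vee\leq3$ at the latter. So $C$ contains no line, and all its branches are curved.

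Proposition \ref{prop:class} now gives $n^\vee=4,6,5,4$ at a point of type $A_1,D_4,D_5,E_6$ respectively. Since $C$ has a $D_5$ point, $n^\vee=5$ and the other three types do not occur. By Lemma \ref{lem:types}, the singularities of $C$ are therefore some number $j$ of $D_5$ points, and points $A_{k_1},\dots,A_{k_l}$ where each $k_i$ is $2$ or at least $5$. Theorem \ref{thm:linear} and formula \eqref{eq:class} read
$$14j+\sum_i3k_i=104,\qquad 7j+\sum_i(k_i+1)=56-5=51.$$
Subtracting twice the second equation from the first gives $\sum_i(k_i-2)=2$. This is impossible, because every term is $0$ or at least $3$.
\end{proof}

\begin{remark}
In degree $n$ the bound $\frac43$ in \eqref{eq:gamma} becomes $\frac n6$. The proof of Proposition \ref{prop:class} needs $\frac n6<\frac32$, so it does not extend to $n=10$, and we do not reprove the result of \cite{DP2} that an MK-curve of degree $10$ is not free. The estimate $\gamma_q\geq1$ at a tangency holds in every degree, however. It shows that a line which is tangent to an MK-curve of degree $10$ at two distinct points is a component of that curve.
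\end{remark}

\end{document}
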